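# A short proof of Nguyen's theorem on electromagnetic cloaking by anomalous localized resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-M. Nguyen proved that, in a doubly complementary medium, the electromagnetic field of an arbitrary $L^2$ source stays bounded and converges outside the device as the loss $\delta$ tends to zero. We give a short proof of the full theorem. A single folding map replaces the matching of reflected fields across interfaces. A weak limit of $\delta$ times the field, inserted into the energy inequality, replaces the three-sphere inequalities.

## 1. The theorem

### Setting

Let $\omega>0$, and let $\Omega_1\Subset\Omega_2\Subset\Omega_3$ be smooth, bounded, simply connected domains in $\mathbb R^3$. The shell is $S=\Omega_2\setminus\overline{\Omega}_1$.

The medium is $M=\operatorname{diag}(\varepsilon,\mu)$, where $\varepsilon,\mu$ are bounded, real, symmetric, piecewise $C^1$ matrix functions. They are uniformly negative in $S$, uniformly positive outside $S$, and equal to $I$ outside a ball $B=B_{R_0}\Supset\Omega_3$. The radius $R_0$ may be as large as we like. The lossy medium is
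$$M_\delta=M+i\delta\mathbf 1_S I,\qquad 0<\delta<1.$$

For a field $u=(E,H)$ and a medium $N$, put
$$\mathcal Du=(\operatorname{curl}H,\,-\operatorname{curl}E),\qquad L_Nu=\mathcal Du+i\omega Nu .$$
Maxwell's equations with current $J$ read $L_Nu=(J,0)$. A solution $u\in H_{\rm loc}(\operatorname{curl},\mathbb R^3)^2$ is *radiating* if
$$H\times \nu-E=O(|x|^{-2})\quad\text{as }|x|\to\infty,\qquad \nu=x/|x|.$$

We write $\|\cdot\|_D$ for the $L^2(D)$ norm and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(B)$. Sources in $L^2(B)$ are extended by zero. Operations on three-vectors and $3\times3$ matrices act on pairs blockwise.

A diffeomorphism $\Psi$ transforms media and currents by
$$(\Psi_*N)\circ\Psi=\frac{\nabla\Psi\,N\,\nabla\Psi^{\mathsf T}}{\det\nabla\Psi},\qquad (\Psi_*f)\circ\Psi=\frac{\nabla\Psi\,f}{\det\nabla\Psi}.$$
These are the standard rules, as in [4]. The arXiv version of [1] omits the factor $\nabla\Psi$ in the second rule, which is a misprint.

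We assume that $M$ is **doubly complementary** [1, Definitions 2.1 and 2.2]. We use only the following part of that definition. There are $C^1$ diffeomorphisms $F:\overline S\to\overline\Omega_3\setminus\Omega_2$ and $T:\overline\Omega_1\to\overline\Omega_3$ such that
$$F=\mathrm{id}\ \text{ on }\partial\Omega_2,\qquad T=F\ \text{ on }\partial\Omega_1,\qquad F_*M=T_*M=M\ \text{ in }\Omega_3\setminus\Omega_2. \tag{1}$$
In the notation of [1], $F=\mathcal F$ and $T=\mathcal G\circ\mathcal F$, where $\mathcal G$ is the identity on $\partial\Omega_3$.

By (1) and the signs of $M$, we have $\det\nabla F<0<\det\nabla T$. Define the effective medium, which is uniformly positive, and the effective source by
$$\widetilde M=\begin{cases}M&\text{outside }\Omega_3,\\ T_*M&\text{in }\Omega_3,\end{cases}\qquad \widetilde f=\mathbf 1_{\mathbb R^3\setminus\Omega_2}f-\mathbf 1_{\Omega_3\setminus\Omega_2}F_*f+\mathbf 1_{\Omega_3}T_*f .$$

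**Theorem.** *Let $f\in L^2(B)^6$. Let $u_\delta$ and $\widetilde u$ be the radiating solutions of $L_{M_\delta}u_\delta=f$ and $L_{\widetilde M}\widetilde u=\widetilde f$. For every $R>0$,*
$$\|u_\delta\|_{B_R\setminus\Omega_3}\le C_R\|f\|_B, \tag{2}$$
*with $C_R$ independent of $f$ and $\delta$, and*
$$\lim_{\delta\to0}\|u_\delta-\widetilde u\|_{B_R\setminus\Omega_3}=0. \tag{3}$$

The case $f=(J,0)$ is Nguyen's theorem [1, Theorem 2.1]. The source may meet the core, the shell and both interfaces. If the dissipated power $\delta\|u_\delta\|_S^2$ blows up, then by (2) the field normalized to unit power tends to zero outside $\Omega_3$. In this sense the source is cloaked.

### Previous work

Cloaking by anomalous localized resonance was discovered by Milton and Nicorovici [7]. Nguyen established it for doubly complementary media in the quasistatic regime [2], for the Helmholtz equation [3], and for Maxwell's equations [1]. The proof in [1] is the only proof of the Maxwell theorem that I know of. It has three parts.

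1. The bound $\delta\|u_\delta\|_B\le C\|f\|_B$ is derived from the energy identity, trace theory in $H^{-1/2}(\operatorname{div}_\Gamma)$, an estimate by Cauchy data in the core, and an exterior boundary value problem.
2. The field is reflected twice, and a signed sum of the three fields is glued across the interfaces. This is Nguyen's removal of the localized singularity. In [3] he credits this form of the sum to a remark of É. Sandier.
3. To prove $\delta\|u_\delta\|_B\to0$, the source is moved off the interfaces by density. Maxwell's equations are reduced to a second-order elliptic system. Three-sphere inequalities are applied in the exterior and in the core, and the resulting bounds are transferred to the shell.

The scalar proof in [3] and the later work [5] on cloaking objects also rely on three-sphere inequalities.

### What is new

The contribution is the proof, which changes each of the three parts.

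- **Part 3 is replaced by a weak limit.** The energy inequality bounds $\|\delta u_\delta\|_S^2$ by a fixed linear functional of $\delta u_\delta$. So weak convergence to zero suffices, and this follows from uniqueness. No density argument, elliptic reduction or three-sphere inequality is needed. The argument works directly for piecewise $C^1$ media, whereas the three-sphere lemma [1, Lemma 3.2] is stated for $C^2$ media.
- **Part 1 needs no traces or boundary value problems.** We compare $M$ with the positive medium $|M|$, equal to $-M$ in $S$ and to $M$ elsewhere.
- **Part 2 needs no interface conditions.** We keep Nguyen's signed sum, but obtain its equation from one change of variables.

The picture of complementary media as a folding of space comes from [8, 9]. The weak limit argument is modelled on the classical mean ergodic theorem for resolvents [14, Chapter VIII]. Compactness and uniqueness arguments are also standard in limiting absorption, and are used for stability estimates in [3, 6].

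## 2. Two standard facts

We use two facts that are also used in [1]. Neither involves the loss $\delta$.

**(A) Well-posedness in positive media.** *Let $N=|M|$ or $N=\widetilde M$. For each $g\in L^2(B)^6$, the equation $L_Nw=g$ has exactly one radiating solution, and $\|w\|_{B_R}\le C_R\|g\|_B$ for every $R$.*

**(B) Unique continuation.** *Let $N=M$ or $N=|M|$. A compactly supported $w\in L^2(\mathbb R^3)^6$ with $L_Nw=0$ is zero.*

See [4, Lemma 4] for (A) and [10, 11] for (B). For completeness, the appendix derives these exact statements, and the existence of $u_\delta$, from Rellich's lemma and unique continuation for Lipschitz media.

## 3. Proof of the theorem

Put $v_\delta=\omega\delta\,u_\delta$. The equation for $u_\delta=(E_\delta,H_\delta)$ becomes
$$L_Mu_\delta=f+\mathbf 1_Sv_\delta. \tag{4}$$
Constants below are independent of $f$ and $\delta$.

### Step 1. The fields $v_\delta$ are bounded

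Since $M$ is real and symmetric, $\operatorname{Re}(L_Mu\cdot\bar u)=\operatorname{Re}\operatorname{div}(H\times\bar E)$. Integrating over a large ball $B_r$ gives
$$\operatorname{Re}\langle f+\mathbf 1_Sv_\delta,u_\delta\rangle=-\operatorname{Re}\int_{\partial B_r}(H_\delta\times\nu)\cdot\bar E_\delta\le\frac12\int_{\partial B_r}|H_\delta\times\nu-E_\delta|^2 .$$
The right side tends to zero as $r\to\infty$. Multiplying by $\omega\delta$, we obtain the energy inequality
$$\|v_\delta\|_S^2\le|\langle f,v_\delta\rangle|. \tag{5}$$

Equation (4) can also be written as
$$L_{|M|}u_\delta=f+\mathbf 1_S(\omega\delta-2i\omega M)u_\delta .$$
So (A) gives $\|u_\delta\|_B\le C(\|f\|_B+\|u_\delta\|_S)$. Multiply by $\omega\delta$, square, and use (5):
$$\|v_\delta\|_B^2\le C\big(\|f\|_B^2+\|f\|_B\|v_\delta\|_B\big).$$
Hence
$$\|v_\delta\|_B\le C\|f\|_B. \tag{6}$$

### Step 2. Folding gives the exterior bound

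Define
$$\Phi=T\ \text{ in }\Omega_1,\qquad \Phi=F\ \text{ in }\overline S,\qquad \Phi=\mathrm{id}\ \text{ outside }\overline\Omega_2,$$
and write $A=\nabla\Phi$. The two boundary conditions in (1) make $\Phi$ continuous, hence Lipschitz on $\mathbb R^3$. The last condition in (1) and the definition of $\widetilde M$ give
$$\widetilde M\circ\Phi=\frac{AMA^{\mathsf T}}{\det A}\quad\text{a.e. in }\mathbb R^3. \tag{7}$$

Push fields and sources forward by summing over the at most three preimages of a point:
$$Pu(y)=\sum_{\Phi(x)=y}\operatorname{sgn}(\det A(x))\,A(x)^{-\mathsf T}u(x),\qquad Qg(y)=\sum_{\Phi(x)=y}\frac{A(x)g(x)}{|\det A(x)|}.$$
Both operators are bounded on $L^2(B)$. Moreover, $Pu=u$ outside $\Omega_3$ and $Qf=\widetilde f$. We claim that
$$L_{\widetilde M}Pu=QL_Mu\qquad\text{for all }u\in H_{\rm loc}(\operatorname{curl},\mathbb R^3)^2. \tag{8}$$

By (7), $\widetilde MPu=QMu$, term by term. It remains to show that $\operatorname{curl}PE=Q\operatorname{curl}E$ for $E\in H_{\rm loc}(\operatorname{curl},\mathbb R^3)$.

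For $\psi\in C_c^\infty(\mathbb R^3)^3$, let $\Phi^*\psi=A^{\mathsf T}(\psi\circ\Phi)$. Then
$$\operatorname{curl}\Phi^*\psi=(\operatorname{adj}A)\,(\operatorname{curl}\psi)\circ\Phi, \tag{9}$$
where $\operatorname{adj}A=(\det A)A^{-1}$ is the adjugate. This is the chain rule for smooth maps, and it passes to Lipschitz maps by mollification. In particular, $\Phi^*\psi$ is a compactly supported element of $H(\operatorname{curl},\mathbb R^3)$. Changing variables on each of the three pieces, we get
$$\int PE\cdot\operatorname{curl}\psi=\int E\cdot\operatorname{curl}\Phi^*\psi=\int\operatorname{curl}E\cdot\Phi^*\psi=\int Q(\operatorname{curl}E)\cdot\psi .$$
This proves (8).

By (4) and (8), the radiating field $Pu_\delta-\widetilde u$ satisfies
$$L_{\widetilde M}(Pu_\delta-\widetilde u)=Q(\mathbf 1_Sv_\delta). \tag{10}$$
Since $Pu_\delta=u_\delta$ outside $\Omega_3$, (A) gives
$$\|u_\delta-\widetilde u\|_{B_R\setminus\Omega_3}\le C_R\|v_\delta\|_S. \tag{11}$$
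Also $\|\widetilde u\|_{B_R}\le C_R\|f\|_B$ by (A). Together with (6), these estimates prove (2).

### Step 3. A weak limit gives convergence

By (6), $v_\delta$ is bounded in $L^2(B)$. Let $v$ be its weak limit along some sequence $\delta\to0$. By (4) and (6),
$$L_Mv_\delta=\omega\delta\,(f+\mathbf 1_Sv_\delta)\to0\quad\text{in }L^2(B),$$
so $L_Mv=0$ in $B$. By (2), $v=0$ in $B\setminus\Omega_3$. Thus $v$, extended by zero, is a compactly supported solution in $\mathbb R^3$, and $v=0$ by (B).

Therefore $v_\delta\rightharpoonup0$ in $L^2(B)$ as $\delta\to0$. Now (11) and (5) give
$$\|u_\delta-\widetilde u\|^2_{B_R\setminus\Omega_3}\le C_R^2\,|\langle f,v_\delta\rangle|\longrightarrow0 .$$
This proves (3). $\qquad\blacksquare$

## 4. Remarks

**Uniformity in the source.** The proof also shows that, for every compact $K\subset\mathbb R^3\setminus\overline B$,
$$\lim_{\delta\to0}\ \sup_{\|f\|_B\le1}\ \max_K|u_\delta-\widetilde u|=0 .$$
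Indeed, take $\delta_n\to0$ and sources with $\|f_n\|_B\le1$, and let $u_n,\widetilde u_n,v_n$ be the corresponding fields. The first paragraph of Step 3 applies unchanged and gives $v_n\rightharpoonup0$. By (10) and (A), $u_n-\widetilde u_n\rightharpoonup0$ in $L^2(B_R\setminus\overline B)$ for every $R$. The components of these fields solve the Helmholtz equation there, so interior regularity gives uniform convergence on $K$.

**Rates.** The theorem asserts no rate in (3), and this proof gives none. The three-sphere argument of [1] gives a power of $\delta$ for sufficiently regular media and sources supported away from the interfaces.

## Appendix. The standard facts

The arguments here are known ones. We include them to give (A) and (B) under exactly our hypotheses, since $\widetilde M$ need only be piecewise continuous when $T$ is merely $C^1$. They rest on two published results.

- **Rellich's lemma** [12, Chapter 6]. A radiating solution of $L_I(E,H)=0$ outside $\overline B$, with $\operatorname{Re}\int_{\partial B_r}(H\times\nu)\cdot\bar E=0$ for large $r$, vanishes outside $\overline B$.
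- **Unique continuation for Lipschitz media** [10]. Let $N=\operatorname{diag}(\varepsilon,\mu)$ be real, symmetric, bounded, Lipschitz and uniformly positive on a connected open set. An $L^2_{\rm loc}$ solution of $L_Nw=0$ there that vanishes on a ball vanishes identically.

The second result also holds for uniformly negative $N$, by replacing $(E,H)$ with $(E,-H)$.

Piecewise regularity is understood as in [11], and piecewise Lipschitz suffices. Thus there are finitely many disjoint domains $D_j$ of class $C^0$ whose closures cover $\mathbb R^3$. On each $D_j$, the medium $N\in\{M,|M|\}$ agrees with a uniformly definite Lipschitz medium $N_j$ defined on $\mathbb R^3$.

**Proof of (B), following [11].** In each $D_j$, the field $w$ vanishes either identically or on no ball. The boundaries $\partial D_j$ have measure zero, so $\Sigma=\operatorname{supp}w$ is a union of some of the sets $\overline D_j$.

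Suppose $\Sigma\neq\emptyset$. Choose $p\in\partial\Sigma$ lying in as few of these sets as possible, and let $\overline D_1$ be one that contains it. By minimality, all points of $\partial\Sigma$ near $p$ lie in the same sets as $p$. Hence $\partial\Sigma\subset\partial D_1$ near $p$.

Take a small cylinder $Z$ about $p$ in which $D_1$ is the region above a continuous graph. The region below the graph is connected, misses $\partial\Sigma$, and contains points outside $\Sigma$. So $w$ vanishes there. It follows that $L_{N_1}w=0$ in all of $Z$. Unique continuation gives $w=0$ in $Z$, contradicting $p\in\Sigma$. $\square$

**Uniqueness in (A).** Let $w$ be a radiating solution of $L_Nw=0$. The identity at the start of Step 1 shows that its flux through large spheres is zero. By Rellich's lemma, $w$ has compact support. If $N=|M|$, then $w=0$ by (B).

If $N=\widetilde M$, extend (9) to $H(\operatorname{curl})$ by density. With (7), it gives $L_M\Phi^*w=0$. So $\Phi^*w=0$ by (B), and hence $w=0$. $\square$

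**Existence and the estimate in (A).** We use the volume integral equation; compare [13]. With $\Gamma_k(x)=e^{ik|x|}/(4\pi|x|)$, the radiating solution of $L_Iw=g$ is
$$\mathcal Rg=-\frac1{i\omega}\big(\nabla\operatorname{div}+i\omega\mathcal D+\omega^2\big)(\Gamma_\omega*g).$$
On $L^2(B)^6$ we have $i\omega\mathcal R=\Pi+\mathcal K$, where $\Pi g=-\nabla\operatorname{div}(\Gamma_0*g)|_B$. The operator $\Pi$ is the compression to $B$ of the orthogonal projection onto gradients, so $0\le\Pi\le I$. The operator $\mathcal K$ has kernel $O(|x-y|^{-2})$, so it is compact.

The radiating problem $L_Nw=g$ is equivalent to
$$\big(I+(\Pi+\mathcal K)(N-I)\big)w=\mathcal Rg\quad\text{in }L^2(B)^6, \tag{12}$$
with $w=\mathcal R\big(g-i\omega(N-I)w\big)$ outside $B$. The operator
$$I+\Pi^{1/2}(N-I)\Pi^{1/2}=(I-\Pi)+\Pi^{1/2}N\Pi^{1/2} \tag{13}$$
is coercive, hence invertible. Since $I+XY$ is invertible whenever $I+YX$ is, $I+\Pi(N-I)$ is invertible too. Thus the operator in (12) is Fredholm of index zero. By uniqueness it has a bounded inverse, which proves (A). $\square$

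**Existence of $u_\delta$.** For $N=M_\delta$, the operator (13) becomes coercive after multiplication by $1-it$ with $t$ large, because $\operatorname{Re}\big((1-it)M_\delta\big)=M+t\delta\mathbf 1_SI$. So the operator in (12) is again Fredholm of index zero. Uniqueness follows from (6) with $f=0$, and existence follows from uniqueness. $\square$
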